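\documentclass[reqno]{amsart}
\usepackage{natbib,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Compound Poisson approximation of random walks]{A uniform invariance principle with optimal rate in the compound Poisson approximation of arbitrary random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every random walk in $\RR^d$ we attach one explicit compound Poisson process and one sequence of centering constants. The probabilities that the walk and the centered process stay in a given sequence of boxes at all times $k\geq n$ differ by at most $C(d)n^{-1/4}$. Nothing is assumed about the step distribution or the boxes. The order $n^{-1/4}$ is exact, even if the approximating L\'evy process and the centering may depend on $n$. We also prove a strong approximation without moment conditions and apply the results to almost sure limit theorems. The proofs combine couplings on three scales with a smoothness inequality for multivariate Poisson distributions.
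\end{abstract}
\maketitle

\section{Introduction}
\subsection{Aim of the paper}
Compound Poisson approximation can work where no limit theorem holds. By the uniform limit theorem of \citet{K56}, the distribution function of a sum of $n$ independent and identically distributed random variables is close to an infinitely divisible one, with an error bound depending on $n$ only. This is a statement about one time $n$, and the approximating law changes with $n$. Results about the whole sequence of partial sums have, to our knowledge, required moment conditions, a domain of attraction, or rare steps and a limited time horizon.

We ask whether \emph{every} random walk behaves, at all large times simultaneously, like a single L\'evy process. We show that it does, after a deterministic centering, and we find the exact order of the worst-case error.

The rest of this section contains the notation, an outline of the method and a comparison with earlier work. Section~\ref{s:main} gives the construction and the main results, Section~\ref{s:appl} an application, and Section~\ref{s:proofs} the proofs.

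\subsection{Notation}
Let $X=(X_1,\dots,X_d)$ have an arbitrary distribution $F$ on $\RR^d$, and let $S=(S_k)_{k\geq0}$ be the random walk with $S_0=0$ and step distribution $F$. We write $P^Z$ for the law of $Z$, $\delta_x$ for the Dirac measure at $x$, and $|x|$ for the Euclidean norm. Products and exponentials of measures refer to convolution, $\|\cdot\|$ is the total variation norm and $\dtv$ the total variation distance. The compound Poisson process with finite L\'evy measure $\nu$ has the law $\exp(t(\nu-\nu(\RR^d)\delta_0))$ at time $t$. Jumps of size $0$ are allowed. For an integrable process $Z$, put $\overline Z_k=Z_k-EZ_k$.

A \emph{box} is a product of $d$ intervals, which may be open, closed, half-open, unbounded or single points. For random sequences $Z,Z'$ in $\RR^d$, let
\[
\rho_n(Z,Z')=\sup\bigl|P(Z_k\in I_k\text{ for all }k\geq n)-P(Z'_k\in I_k\text{ for all }k\geq n)\bigr|,
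\]
where the supremum is over all sequences $(I_k)$ of boxes. Further, let
\[
w_n(Z,Z')=\min E\max_{k\leq n}|Z_k-Z_k'|,
\]
where the minimum is over all couplings. This is a Kantorovich metric on laws, and it is subadditive under the addition of independent processes. The concentration function of a real random variable $Z$ is $Q(Z,t)=\sup_xP(x\leq Z\leq x+t)$. The letters $C,c$ denote positive constants that depend at most on $d$ and may change from line to line.

\subsection{On the method used}
We rank the values of $X$ from outlying to central. The approximating process jumps by $X-X'$, where $X'$ is an independent copy that is more central than $X$. This choice preserves lattices and hardly alters the rare large steps. It also reproduces the covariance at every truncation level.

Over a period of length $n$, the steps fall into three groups. The most outlying fraction $n^{-1/2}$ is coupled step by step. The central bulk is treated by a variant of the dyadic scheme of \citet{KMT}. Splitting by quantiles and measuring errors by concentration functions goes back to \citet{K56} and \citet{LC}.

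These two tools alone would lose a logarithmic factor, so we keep a thin intermediate group. There, the accumulated error is absorbed by adding and deleting a few jumps of a Poisson process. The changes have mean zero and therefore cost only a second order term in total variation. This is where we use the smoothness inequality of \citet{R17}.

\subsection{Review of some known results}
\subsubsection{A fixed time}
For $d=1$, \citet{A81,A82} proved that
\begin{equation}\label{e:arak}
cn^{-2/3}\leq\sup_F\inf_D\sup_x|P(S_n\leq x)-D((-\infty,x])|\leq Cn^{-2/3},
\end{equation}
where $D$ runs through the infinitely divisible laws. \citet{P73} obtained an upper bound $Cn^{-1/3}$ for distribution functions on $\RR^d$. In total variation there is no such theorem \citep{Z91}. See \citet{AZ} and \citet{CN} for the history.

Total variation bounds are available when the steps are rarely different from $0$. \citet{R17} gives such bounds for multivariate sums and for point processes. For a step that equals $1$ with probability $p$ and $0$ otherwise, \citet{BH} showed that $\dtv(P^{S_n},\mathrm{Po}(np))\leq p$. For small $p$, the distance between the paths up to time $n$, however, has order $\min\{1,np^2\}$.

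\subsubsection{Whole paths}
Under a second moment condition, $S_k-ES_k$ can be coupled with a Brownian motion with error $o(\sqrt{k\log\log k})$ \citep{S64}, and no better rate holds in general \citep{M76}. Stronger moment conditions give smaller errors \citep{KMT,E89,Z98}. \citet{BDDP} treat stable domains of attraction, and \citet{RB} couple Bernoulli partial sums with Poisson processes. The bounds of \citet{GZ} for accompanying compound Poisson laws hold on polyhedra in Hilbert space. They can be applied to paths, but the constants depend on the number of faces, and hence on the number of times observed.

The following theorem is a counterpart of \eqref{e:arak} for paths.

\begin{theorem}\label{t:order}
For all $d,n\in\NN$,
\[
cn^{-1/4}\leq\sup_F\,\inf_{L,a}\,\rho_n(S,L+a)\leq Cn^{-1/4}.
\]
The infimum is over all L\'evy processes $L$ in $\RR^d$ and all deterministic sequences $a=(a_k)$. The constant $c$ is absolute. The upper bound is achieved by a compound Poisson process and a sequence that do not depend on $n$.
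\end{theorem}

\begin{remark}
An initial period has to be excluded, since $S_1$ has an arbitrary law. On the other hand, the horizon is infinite and the boundaries need no regularity. We do not determine the dependence of $C$ on $d$.
\end{remark}

\section{Main results}\label{s:main}
Let $\mu_r$ be a median of $X_r$, let $\mu=(\mu_1,\dots,\mu_d)$, and put
\[
\varphi(x)=\min_{r\leq d}P(|X_r-\mu_r|\geq|x_r-\mu_r|),\qquad x\in\RR^d.
\]
The distribution function $G$ of $\varphi(X)$ satisfies $G(s)\leq ds$, by a union bound over the coordinates. Let $\theta$ be uniform on $(0,1)$ and independent of $X$. Then
\[
U=(1-\theta)\,G(\varphi(X)-)+\theta\,G(\varphi(X))
\]
is uniform on $(0,1)$, and
\begin{equation}\label{e:rank}
U\leq d\,\varphi(X)\quad\text{almost surely.}
\end{equation}
We call $U$ the \emph{rank} of $X$. Outlying values have small ranks, and $X$ is bounded on $\{U\geq p\}$ for each $p>0$. With an independent copy $(X',U')$ of $(X,U)$, define
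\begin{equation}\label{e:nu}
\nu(B)=P(X-X'\in B,\ U<U').
\end{equation}
This measure has mass $\frac12$, and the sum of $\nu$ and its reflection is $P^{X-X'}$.

To define the centering, put $b_n=\mu$ for $n\leq3$ and
\begin{equation}\label{e:b}
b_n=E\bigl(X\,\big|\,U\geq n^{-1/2}\bigr)-E\bigl[(X-X')\,1\{n^{-1/2}\leq U<U'\}\bigr],\qquad n\geq4.
\end{equation}
Divide $\NN$ into the windows $A_0=\{1\}$ and $A_j=\{2^{j-1}+1,\dots,2^j\}$, $j\geq1$. Set
\begin{equation}\label{e:a}
a_0=0,\qquad a_k=a_{k-1}+b_{|A_j|}\quad(k\in A_j).
\end{equation}

\begin{theorem}\label{t:tube}
Let $L$ be the compound Poisson process with L\'evy measure \eqref{e:nu}, and let $a$ be given by \eqref{e:a}. Then
\[
\rho_n(S,L+a)\leq Cn^{-1/4}\qquad\text{for all }n\in\NN.
\]
\end{theorem}

A strong approximation valid for all $F$ needs a unit of length adapted to $F$. Put $\gamma_r(0)=0$ and, for $t>0$,
\[
D_r(t)=E\min\Bigl\{\frac{(X_r-\mu_r)^2}{t^2},1\Bigr\},\qquad\gamma_r(t)=D_r(t)^{-1/2}.
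\]
Roughly, $\gamma_r(t)^2$ is the number of steps that the $r$th coordinate needs to spread over a distance $t$. So the next theorem says that the error up to time $n$ is comparable with the fluctuation of only $\sqrt n$ steps.

\begin{theorem}\label{t:strong}
The walk $S$ and the process $L$ of Theorem \ref{t:tube} can be defined on one probability space so that, for all $n\in\NN$ and $r\leq d$,
\[
E\,\gamma_r\Bigl(\max_{k\leq n}|S_{k,r}-L_{k,r}-a_{k,r}|\Bigr)\leq Cn^{1/4}.
\]
\end{theorem}

\begin{remark}
For $0<\alpha\leq2$ we have $D_r(t)\leq t^{-\alpha}E|X_r-\mu_r|^\alpha$. Hence
\begin{equation}\label{e:mom}
E\max_{k\leq n}|S_{k,r}-L_{k,r}-a_{k,r}|^{\alpha/2}\leq C\bigl(E|X_r-\mu_r|^\alpha\bigr)^{1/2}n^{1/4}.
\end{equation}
In particular, a finite variance gives an expected error of order at most $n^{1/4}$. Under this condition alone, the Gaussian approximation has no polynomial gain over $\sqrt n$.
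\end{remark}

\begin{example}
Let $F=(1-p)\delta_0+p\delta_1$ with $p<\frac12$. Then $L$ is a Poisson process of rate $p(1-p)$. Moreover, $b_n=0$ for $n\leq p^{-2}$, and $b_n\to p^2$ as $n\to\infty$. Thus the construction passes from a Poisson approximation to a translated one (cf.\ \citealp{BC}) near time $p^{-2}$.
\end{example}

This transition is the worst case.

\begin{proposition}\label{p:lower}
There are absolute constants $K$ and $n_0$ with the following property. If $n\geq n_0$, $p=\sqrt{K/n}$ and $F=(1-p)\delta_0+p\delta_1$, then every real L\'evy process $L$ and every real sequence $a$ satisfy
\[
\rho_n(S,L+a)\geq10^{-3}(Kn)^{-1/4}.
\]
\end{proposition}

Theorem \ref{t:order} follows from Theorem \ref{t:tube} and Proposition \ref{p:lower}. For the lower bound, apply the proposition to the first coordinate and note that $\rho_n$ is non-increasing in $n$.

\section{Application to almost sure limit theorems}\label{s:appl}
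Integral tests and laws of the iterated logarithm are usually proved separately for random walks and for L\'evy processes. The following transfer principle holds without conditions.

\begin{proposition}\label{p:appl}
Let $L$ and $a$ be as in Theorem \ref{t:tube}.
\begin{enumerate}
\item[(a)] For every sequence $(I_k)$ of boxes,
\[
P(S_k\in I_k\text{ for all large }k)=P(L_k+a_k\in I_k\text{ for all large }k).
\]
\item[(b)] Let $d=1$, $x_k\in\RR$ and $s_k>0$. Then $\limsup(S_k-x_k)/s_k$ and $\limsup(L_k+a_k-x_k)/s_k$ have the same law. The same is true for the lower limits, and for the upper limits of the absolute values.
\item[(c)] If $E|X|^\alpha<\infty$ for some $\alpha\in(0,2]$, then the coupling of Theorem \ref{t:strong} satisfies, for each $\eta>0$,
\[
|S_k-L_k-a_k|=O\bigl(k^{1/(2\alpha)}(\log k)^{2/\alpha+\eta}\bigr)\quad\text{almost surely.}
\]
\end{enumerate}
\end{proposition}

\section{Proofs}\label{s:proofs}
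A shift of $F$ affects only $a$, so we assume that $\mu=0$. A constant coordinate of $X$ is reproduced exactly by $L+a$, so we assume that there is none. Throughout, $\eps=1/(200d)$.

\subsection{Auxiliary estimates}
We use three published inequalities.

First, by \citet{E68}, a sum of $n$ independent copies of a real random variable $Z$ has, at each $t>0$, a concentration function of at most
\begin{equation}\label{e:esseen}
C\bigl(n\,E\min\{(Z-Z')^2/t^2,1\}\bigr)^{-1/2},
\end{equation}
where $Z'$ is an independent copy of $Z$.

Second, let $Z$ be a sum of independent centered vectors in $\RR^d$ of norm at most $\tau$. Let $Z'$ be centered Gaussian with the same covariance. By the estimate of \citet{Z87} and the coupling theorem of \citet{S65}, for each $\lambda>0$ there is a coupling with
\begin{equation}\label{e:zaitsev}
P(|Z-Z'|>\lambda)\leq C\exp(-c\lambda/\tau).
\end{equation}

Third, let $K$ be a vector of finitely many independent Poisson variables with means at least $\lambda$. Then \citet[Corollary 4.2]{R17} gives, for any two coordinate vectors $e,e'$, possibly equal,
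\begin{equation}\label{e:roos}
\|(\delta_e-\delta_0)(\delta_{e'}-\delta_0)P^K\|\leq\sqrt2/\lambda.
\end{equation}

\begin{lemma}\label{l:gauge}
The function $\gamma_r$ is non-decreasing and subadditive. For $s,t>0$,
\begin{gather}
\gamma_r(t)\leq\gamma_r(s)(1+t/s),\qquad\gamma_r(|X_r|)\leq\sqrt{d/U},\label{e:gauge}\\
Q(S_{n,r},t)+Q(L_{n,r},t)\leq C\gamma_r(t)/\sqrt n.\label{e:conc}
\end{gather}
\end{lemma}
\begin{proof}
The function $D_r(t)$ is non-increasing and $t^2D_r(t)$ is non-decreasing. So $\gamma_r(t)$ is non-decreasing and $\gamma_r(t)/t$ is non-increasing. This gives subadditivity and the first inequality. The second follows from \eqref{e:rank}, since $D_r(t)\geq P(|X_r|\geq t)$.

As $0$ is a median, $P(|X_r-X_r'|\geq s)\geq\frac12P(|X_r|\geq s)$. Hence \eqref{e:esseen} gives the bound for $S_{n,r}$. The difference of two independent copies of $L_1$ has the law $\exp(P^{X-X'}-\delta_0)\geq\mathrm e^{-1}P^{X-X'}$. So \eqref{e:esseen} also gives the bound for $L_{n,r}$.
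\end{proof}

\begin{lemma}\label{l:shift}
Let $K$ be as in \eqref{e:roos}. Let $\zeta$ be an integer vector, independent of $K$, with $E\zeta=0$. Then
\[
\dtv(P^{K+\zeta},P^K)\leq\lambda^{-1}E\Bigl(\sum_i|\zeta_i|\Bigr)^2.
\]
\end{lemma}
\begin{proof}
Write an integer vector $z$ as $f_1+\dots+f_s$, where $s=\sum_i|z_i|$ and each $\pm f_l$ is a coordinate vector. Telescoping twice shows that $\delta_z-\delta_0$ equals $\sum_l(\delta_{f_l}-\delta_0)$ plus $\binom s2$ translates of products $(\delta_{f_l}-\delta_0)(\delta_{f_{l'}}-\delta_0)$. Also,
\[
\delta_{-e}-\delta_0=-\delta_{-e}(\delta_e-\delta_0)=-(\delta_e-\delta_0)+\delta_{-e}(\delta_e-\delta_0)^2.
\]
Therefore $\delta_z-\delta_0-\sum_iz_i(\delta_{e_i}-\delta_0)$ is a sum of at most $s^2$ signed translates of products $(\delta_e-\delta_0)(\delta_{e'}-\delta_0)$. Put $z=\zeta$ and take expectations. The linear term vanishes, and \eqref{e:roos} bounds the others.
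\end{proof}

For $d=1$, the next lemma is weaker than known results. We prove it because we need a constant that does not depend on the covariance matrix.

\begin{lemma}\label{l:gauss}
Let $T$ be a centered random walk in $\RR^d$ with steps of norm at most $\tau$. Alternatively, let $T$ be a centered compound Poisson process with rate at most $1$ and jumps of norm at most $\tau$. Let $B$ be a centered Brownian motion such that $B_1$ and $T_1$ have the same covariance $\Sigma$. Then
\[
w_n(T,B)\leq C\tau\log^3(2n).
\]
\end{lemma}
\begin{proof}
Consider first the random walk. We may assume that $\tau=1$, that $n\geq2$ is a power of $2$ and, by approximation, that the steps take finitely many values. Put $\ell=\log n$.

Give a list of $n$ independent steps to the interval $\{1,\dots,n\}$. A dyadic interval $A$ with $|A|\geq2$ that holds the list $z_1,\dots,z_{|A|}$ forms the pairs $(z_{2i-1},z_{2i})$. According to independent fair signs $\sigma_i$, it passes one member of each pair to its left half and the other to its right half. The resulting arrangement is independent of the values. So every list consists of independent steps, and the vectors that end up at $1,\dots,n$ can serve as the steps of $T$. The sum over the left half of $A$ minus the sum over the right half is
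\[
H_A=\sum_i\sigma_ih_i,\qquad h_i=z_{2i-1}-z_{2i}.
\]

By \eqref{e:zaitsev}, there is a standard normal vector $Z_0$ with $|T_n-(n\Sigma)^{1/2}Z_0|\leq C\ell$, except with probability $n^{-3}$. Now visit the intervals $A$, larger ones first. Given everything constructed before, $H_A$ is a sum of independent bounded centered vectors with total covariance $\Sigma_A=\sum_ih_ih_i^{\top}$. By \eqref{e:zaitsev}, we can generate the signs together with a conditionally standard normal vector $Z_A$ so that $|H_A-\Sigma_A^{1/2}Z_A|\leq C\ell$, except with probability $n^{-3}$. The vectors $Z_0$ and $Z_A$ are then all independent. Hence we can define $B_1,\dots,B_n$ by requiring that $B_n=(n\Sigma)^{1/2}Z_0$ and that the analogue of $H_A$ for $B$ is $(|A|\Sigma)^{1/2}Z_A$.

To compare the square roots, put $\Gamma=(|A|\Sigma+I)^{1/2}$ and $\widehat\Gamma=(\Sigma_A+I)^{1/2}$. These differ from $(|A|\Sigma)^{1/2}$ and $\Sigma_A^{1/2}$ by at most $1$ in operator norm. We have
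\[
\widehat\Gamma(\widehat\Gamma-\Gamma)+(\widehat\Gamma-\Gamma)\Gamma=\Sigma_A-|A|\Sigma.
\]
Multiplying by eigenvectors of $\widehat\Gamma$ on the left and of $\Gamma$ on the right, we obtain, in the Hilbert--Schmidt norm,
\[
\|\widehat\Gamma-\Gamma\|_{\mathrm{HS}}\leq\|(\Sigma_A-|A|\Sigma)\Gamma^{-1}\|_{\mathrm{HS}}.
\]
The matrix on the right is the centered sum of the independent matrices $h_ih_i^\top\Gamma^{-1}$. Their norms are at most $4$, and the sum of their expected squared norms is at most $4\operatorname{tr}(|A|\Sigma\,\Gamma^{-2})\leq4d$. By Bernstein's inequality, the right-hand side is at most $C\ell$, except with probability $n^{-3}$. Likewise $|Z_A|\leq C\sqrt\ell$, except with probability $n^{-3}$.

Thus, outside an event of probability $Cn^{-2}$, we have $|H_A-(|A|\Sigma)^{1/2}Z_A|\leq C\ell^{3/2}$ for all $A$. In the Haar expansion, $T_k-\frac knT_n$ is a combination of at most $\log_2n$ of the $H_A$, with coefficients of modulus at most $\frac12$. The same holds for $B$. This gives $\max_k|T_k-B_k|\leq C\ell^{5/2}$. By the inequalities of Doob and Cauchy--Schwarz, the exceptional event contributes at most $Cn^{-1}\sqrt n$ to the expectation.

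In the compound Poisson case, divide each unit of time into $n^2$ parts. In each part, replace the Poisson number of jumps by a Bernoulli number with the same mean. This changes the process by at most $C\tau/n$ in $w_n$. The covariance per unit of time decreases by a positive semidefinite matrix of trace at most $\tau^2/n^2$, which changes the Brownian motion by at most $C\tau/\sqrt n$. Now apply the first case with $n^3$ steps.
\end{proof}

The following lemma treats the intermediate group. A stepwise coupling would give an error of order $n^\eps$ here.

\begin{lemma}\label{l:middle}
Let $n\geq2$ and $q=n^{-1/2+\eps}$. Let $V,V'$ be independent copies of a random vector with $|V|\leq2\sqrt d$. Let $R$ be the random walk with step distribution $\delta_0+q(P^V-\delta_0)$. Let $\Pi$ and $H$ be independent compound Poisson processes, where $\Pi$ has L\'evy measure $q(1-q)P^V$ and the L\'evy measure of $H$ is at most $q^2P^{V-V'}$. Then
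\[
w_n(\overline R,\overline\Pi+\overline H)\leq C.
\]
\end{lemma}
\begin{proof}
We may assume that $n$ is large. Divide $\{1,\dots,n\}$ into $M=\lceil n^{3\eps}\rceil$ consecutive blocks with lengths between $n/(2M)$ and $2n/M$. Two observations will be used repeatedly.

The centered processes to be coupled are martingales with bounded jumps, and at most $Cnq$ jumps are expected. So their maxima have $L^4$-norm at most $C\sqrt{nq}=Cn^{1/4+\eps/2}$. By H\"older's inequality, an event of probability at most $Cn^{-2/5}$ contributes at most $C$ to the expected maximal difference. We call such events \emph{negligible}.

Next, if $J_1,\dots,J_M$ are non-negative integer variables with $E\binom{J_b}4\leq Cn^{-4\eps}$, then
\begin{equation}\label{e:max}
E\max_bJ_b\leq3+\sum_bE\binom{J_b}4\leq C.
\end{equation}

\emph{Step 1: Poissonization.} Let $\Pi'$ be compound Poisson with L\'evy measure $qP^V$. We show that $w_n(\overline R,\overline{\Pi'})\leq C$. The two processes have the same mean. Use the same sequence of jump values for both, and let $N$ and $N'$ be their counting processes.

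In a block of length $l$, the binomial and the Poisson count can be coupled to agree except with probability $q$ \citep{BH}. Since $Mq\leq Cn^{-2/5}$, the counts agree in all blocks outside a negligible event. By Chernoff's bound, we may also assume that each count is at most $2lq$.

Given a common count $s\leq 2lq$, the Poisson process chooses $s$ time slots in the block with replacement, and the walk chooses them without replacement. Let the walk copy these choices one by one. When a copied slot is already occupied, it takes a uniformly chosen free slot instead. The number $J_b$ of these corrections in block $b$ satisfies
\[
E\binom{J_b}4\leq\binom s4\Bigl(\frac sl\Bigr)^4\leq(4lq^2)^4\leq Cn^{-4\eps}.
\]
Within the block, $|N_k-N'_k|\leq J_b$. So \eqref{e:max} proves the claim.

\emph{Step 2: reduction to finitely many jump values.} In law, $\overline{\Pi'}=\overline\Pi+\eta$, where $\eta$ is an independent centered compound Poisson process with L\'evy measure $q^2P^V$. It remains to prove
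\begin{equation}\label{e:absorb}
w_n(\overline\Pi+\eta,\overline\Pi)\leq C
\end{equation}
for this $\eta$ and for $\eta=\overline H$. In both cases, the jumps of $\eta$ are obtained from a Poisson stream of values $V$ or $V-V'$ of rate $q^2=n^{-1+2\eps}$, possibly after thinning.

Partition $\RR^d$ into cubes of side $n^{-3\eps}$. Call a cube \emph{heavy} if it has $P^V$-measure at least $n^{-(3d+2)\eps}$. The other cubes have total measure at most $Cn^{-2\eps}$. Delete all jumps of $\eta$ that involve a value in a non-heavy cube. In the remaining jumps, replace $V$ and $V'$ by the centers of their cubes, and center the process again. In $w_n$, this costs at most $Cnq^2(n^{-2\eps}+n^{-3\eps})\leq C$.

Among the centers of the heavy cubes, choose a basis $v_1,\dots,v_s$ of their linear span that has maximal volume. By Cramer's rule, every heavy center is a combination of the $v_i$ with coefficients in $[-1,1]$. So now
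\[
\eta_k=\sum_{i\leq s}y_i(k)v_i,
\]
where $y$ is a centered compound Poisson process in $\RR^s$, independent of $\Pi$, with rate at most $q^2$ and jump coordinates in $[-2,2]$. Let $J_b$ now be its number of jumps in block $b$. This is a Poisson variable with mean at most $2n^{-\eps}$, so \eqref{e:max} applies. Over block $b$, each $y_i$ varies by at most $C(1+J_b)$.

\emph{Step 3: absorption.} Let $k_b$ be the end of block $b$, and $k_0=0$. With an independent variable $u$, uniform on $(0,1)$, put
\[
z_{b,i}=\lfloor y_i(k_b)+u\rfloor,\qquad\zeta_{b,i}=z_{b,i}-z_{b-1,i}.
\]
Then $z_{0,i}=0$, $E\zeta_{b,i}=0$ and $|\zeta_{b,i}|\leq C(1+J_b)$.

Let $K_{b,i}$ be the number of jumps of $\Pi$ in block $b$ with values in the cube of $v_i$. These are independent Poisson variables with means at least $cn^{1/2-(3d+5)\eps}$. By Lemma \ref{l:shift},
\[
\dtv(P^{K+\zeta},P^K)\leq CM^2n^{-1/2+(3d+5)\eps}\leq Cn^{-1/2+(3d+11)\eps}\leq Cn^{-2/5}.
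\]
Hence there is a copy $K^*$ of $K$ such that $K^*=K+\zeta$ outside a negligible event.

For each $(b,i)$, take an independent list of independent jump times and values with the appropriate conditional law. Let $\Pi$ use the first $K_{b,i}$ entries, and let a second process $\Pi^*$ use the first $K^*_{b,i}$ entries. All other jumps are common to both. Then $\Pi^*$ has the law of $\Pi$. If $K^*=K+\zeta$ and $k$ lies in block $b$, then
\[
\Bigl|\Pi^*_k-\Pi_k-\sum_iz_{b-1,i}v_i\Bigr|\leq Cn^{-3\eps}\sum_{b',i}|\zeta_{b',i}|+C\sum_i|\zeta_{b,i}|.
\]
Moreover, $|\eta_k-\sum_iz_{b-1,i}v_i|\leq C(1+J_b)$. Since $Mn^{-3\eps}\leq2$, we get
\[
\max_{k\leq n}|\overline{\Pi^*}_k-\overline\Pi_k-\eta_k|\leq C\bigl(1+\max_bJ_b\bigr).
\]
Now \eqref{e:max} gives \eqref{e:absorb}.
\end{proof}

\begin{lemma}\label{l:bounded}
Let $Y$ be a random vector in $\RR^d$, and let $U$ be a variable on the same space that is uniform on $(0,1)$. Suppose that, for all $r$,
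\[
Y_r^2\leq\min\{1,n^{-1/2}/U\},\qquad EY_r^2\leq n^{-1/2}.
\]
Let $S^Y$ be the random walk with steps $Y$. Let $L^Y$ be the compound Poisson process with L\'evy measure $\nu_Y=P(Y-Y'\in\cdot\,,\ U<U')$, where $(Y',U')$ is an independent copy of $(Y,U)$. Then $w_n(\overline{S^Y},\overline{L^Y})\leq C$.
\end{lemma}
\begin{proof}
Let $n$ be large and $q=n^{-1/2+\eps}$. Let $W$ have the law of $Y$ given $U\geq q$, with mean $m$ and covariance $\Sigma$. Then
\[
|W|\leq Cn^{-\eps/2},\qquad\operatorname{tr}\Sigma\leq Cn^{-1/2}.
\]
Let $V$ have the law of $Y-m$ given $U<q$. We sort the steps of $S^Y$ by whether $U<q$. We sort the jumps of $L^Y$ by whether none, one or both of $U,U'$ are less than $q$. This gives
\[
\overline{S^Y_k}=T_{k-N_k}+\overline R_k,\qquad
\overline{L^Y_k}=\overline{L^0_k}-T'_{N'_k}+\overline\Pi_k+\overline H_k.
\]
Here $R,\Pi,H$ are as in Lemma \ref{l:middle}, and $N,N'$ are the counting processes of $R$ and $\Pi$. The walks $T,T'$ have steps $W-m$. The process $L^0$ has L\'evy measure $P(Y-Y'\in\cdot\,,\ q\leq U<U')$. The objects $T$ and $(N,R)$ are independent, and so are $L^0$, $T'$, $(N',\Pi)$ and $H$. By symmetry, $L^0_1$ has covariance
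\[
\tfrac12(1-q)^2E(W-W')(W-W')^\top=(1-q)^2\Sigma,
\]
where $W'$ is an independent copy of $W$.

By Bernstein's inequality, the following holds except with probability $C\exp(-cn^{\eps/2})$. For $k\leq n$, both $N_k$ and $N_k'$ are within $n^{1/3}$ of their means. Furthermore, among the first $n$ steps of $T$ and of $T'$, every sum of at most $n^{1/3}+1$ consecutive steps has norm at most $1$. For the latter statement, note that such a sum has total variance at most $Cn^{-1/6}$. Therefore, at cost $C$ in $w_n$, we may replace $T_{k-N_k}$ by $T_{\lfloor(1-q)k\rfloor}$ and $T'_{N'_k}$ by $T'_{\lfloor q(1-q)k\rfloor}$. After this, the summands in each of the two decompositions are independent.

By Lemma \ref{l:gauss}, the processes $T_{\lfloor(1-q)k\rfloor}$, $\overline{L^0_k}$ and $-T'_{\lfloor q(1-q)k\rfloor}$ are within $Cn^{-\eps/2}\log^3n\leq C$ of Brownian motions. The covariances of these per unit of time are $(1-q)\Sigma$, $(1-q)^2\Sigma$ and $q(1-q)\Sigma$. Dropping the integer parts in the Brownian times costs only $Cn^{-1/4}\sqrt{\log n}$. The first covariance is the sum of the other two, so the Gaussian parts have the same law. Lemma \ref{l:middle} handles the remaining summands.
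\end{proof}

We now allow arbitrary steps.

\begin{lemma}\label{l:window}
For each $n\in\NN$ there is a coupling of $S$ and $L$ such that, for all $r$,
\[
E\,\gamma_r\Bigl(\max_{k\leq n}|S_{k,r}-L_{k,r}-kb_{n,r}|\Bigr)\leq Cn^{1/4}.
\]
\end{lemma}
\begin{proof}
For $n\leq3$, any coupling will do, since $E\gamma_r(|X_r|)\leq2\sqrt d$ by \eqref{e:gauge}. Let $n\geq4$ and $p=n^{-1/2}$. Let $Y$ have the law of $X$ given $U\geq p$, and give it the rank $U^*=(U-p)/(1-p)\leq U$. Let $m=EY$, and let $V$ have the law of $X$ given $U<p$. By \eqref{e:gauge},
\begin{equation}\label{e:outer}
E\gamma_r(|V_r|)\leq2\sqrt{d/p}\leq Cn^{1/4}.
\end{equation}

We first choose a scale $t_r$ for each coordinate. If $P(X_r\neq0)\leq p/(2d)$, then $Y_r=0$ by \eqref{e:rank}, and we put $t_r=0$. Otherwise, choose $t_r>0$ with $D_r(t_r)=p/(2d)$. On $\{U\geq p,\ X_r\neq0\}$ we have $D_r(|X_r|)\geq U/d>D_r(t_r)$, so that $|X_r|<t_r$. As $t^2D_r(t)$ is non-decreasing, we also have $X_r^2U/d\leq t_r^2p/(2d)$ there. In both cases,
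\begin{equation}\label{e:scale}
Y_r^2\leq t_r^2\min\{1,p/U^*\},\qquad EY_r^2\leq t_r^2p,\qquad\gamma_r(t_r)\leq Cn^{1/4}.
\end{equation}

Take independent $Y_j,V_j,\xi_j$, where $Y_j$ and $V_j$ are copies of $Y$ and $V$, and $\xi_j$ is Bernoulli with mean $p$. The steps of $S$ can be written as $Y_j+\xi_j(V_j-Y_j)$. Thus
\begin{equation}\label{e:decS}
S_k-km=\overline{S^Y_k}-\sum_{j\leq k}\xi_j(Y_j-m)+\sum_{j\leq k}\xi_j(V_j-m).
\end{equation}
With $V$ and $Y$ independent, we have
\[
\nu=(1-p)^2\nu_Y+p(1-p)P^{V-Y}+\nu'',\qquad\nu''\leq p^2P^{V-V'}.
\]
Let $L'$ and $L''$ have L\'evy measures $(1-p)^2\nu_Y$ and $\nu''$. Let $N'$ be a Poisson process of rate $p(1-p)$, and let $Y_i',V_i'$ be further copies of $Y,V$, all independent. By \eqref{e:b}, $b_n=m-EL'_1$. Hence
\begin{equation}\label{e:decL}
L_k+kb_n-km=\overline{L'_k}-\sum_{i\leq N'_k}(Y'_i-m)+\sum_{i\leq N'_k}(V'_i-m)+L''_k.
\end{equation}

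We compare \eqref{e:decS} and \eqref{e:decL} term by term. By \eqref{e:scale}, Lemma \ref{l:bounded} applies to the vector with coordinates $Y_r/t_r$, where coordinates with $t_r=0$ are set to $0$. In law, $\overline{L^Y}$ is the sum of $\overline{L'}$ and an independent martingale whose $r$th coordinate has variance at most $2np^2t_r^2=2t_r^2$ at time $n$. So the first terms can be coupled with expected maximal difference at most $Ct_r$ in coordinate $r$. We do this independently of all the $\xi_j,V_j,N',Y'_i,V'_i$ and $L''$.

The second terms are martingales. Their $r$th coordinates have variance at most $np^2t_r^2=t_r^2$ at time $n$, so their expected maxima are at most $2t_r$.

For the third terms, couple $\xi_j$ and $N'_j-N'_{j-1}$, independently for each $j$, so that their expected absolute difference is at most $Cp^2$. When both are positive, use $V_j$ as the first of the values $V_i'$ in this time slot. The expected number of unmatched values up to time $n$ is at most $Cnp^2=C$. Each of them has the law of $V$, and $|m_r|\leq t_r$. Finally, the jumps of $L''$ up to time $n$ are obtained by thinning a Poisson number, with mean $np^2=1$, of differences $V-V'$.

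In coordinate $r$, the maximal discrepancy is therefore at most $\Lambda_r+\sum|V_r|$. Here $E\Lambda_r\leq Ct_r$, and the sum consists of copies of $|V_r|$, with expected number at most $C$. By subadditivity, \eqref{e:gauge}, \eqref{e:outer} and \eqref{e:scale}, the expectation of $\gamma_r$ of this bound is at most
\[
C\gamma_r(t_r)+C\,E\gamma_r(|V_r|)\leq Cn^{1/4}.\qedhere
\]
\end{proof}

\subsection{Remaining proofs}
\begin{proof}[Proof of Theorem \ref{t:strong}]
Couple the increments of $S$ and $L+a$ in each window $A_j$ by Lemma \ref{l:window}, independently for different windows. Let $\Delta_{j,r}$ be the maximal difference, in coordinate $r$, between the partial sums of these increments within $A_j$. Then
\begin{equation}\label{e:Delta}
E\gamma_r(\Delta_{j,r})\leq C2^{j/4}.
\end{equation}
The maximum in the theorem is at most the sum of the $\Delta_{j,r}$ over $j\leq\lceil\log_2n\rceil$. The assertion follows from the subadditivity of $\gamma_r$.
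\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tube}]
We use the same coupling. We may assume that $2^h\leq n<2^{h+1}$ with $h\geq2$. By continuity of measures, it suffices to consider non-empty boxes $I_k$ for $n\leq k\leq n'$, with $n'$ finite.

Let $Z^{(j)}$ have the increments of $L+a$ in the windows $A_0,\dots,A_{j-1}$ and those of $S$ in all other windows. Put
\[
\mathcal E_j=\{Z^{(j)}_k\in I_k\text{ for }n\leq k\leq n'\}.
\]
Then $\mathcal E_0$ is the event for $S$, and $\mathcal E_j$ is the event for $L+a$ when $j$ is large. The paths $Z^{(j)}$ and $Z^{(j+1)}$ agree before the window $A_j$. Afterwards they differ by at most $\Delta_{j,r}$ in coordinate $r$.

Let $i=j-1$ if $j\geq h$, and $i=h$ if $j<h$. Then $i\neq j$ and $|A_i|\geq2^{\max\{j,h\}-2}$. The constraints at times $n\leq k<2^i$, if there are any, are the same for the two paths. The constraints at times $k\geq2^i$ depend on the window $A_i$ only through the total increment $T$ over $A_i$, which is common to both paths.

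Condition on all other windows. For each path, the constraints at times $k\geq2^i$ then require every $T_r$ to lie above a lower threshold and below an upper threshold. Corresponding thresholds of the two paths differ by at most $\Delta_{j,r}$. If $\Delta_{j,r}=0$, the requirements on $T_r$ are identical. So on the symmetric difference of $\mathcal E_j$ and $\mathcal E_{j+1}$, there is an $r$ with $\Delta_{j,r}>0$ such that $T_r$ lies in one of two closed intervals of length $\Delta_{j,r}$. These intervals are determined by the other windows, which are independent of $T$.

Up to a shift, $T$ has the law of $S_{|A_i|}$ or of $L_{|A_i|}$. By \eqref{e:conc} and \eqref{e:Delta},
\[
|P(\mathcal E_j)-P(\mathcal E_{j+1})|\leq C|A_i|^{-1/2}\sum_rE\gamma_r(\Delta_{j,r})\leq C2^{j/4-\max\{j,h\}/2}.
\]
The sum over $j\geq0$ is at most $C2^{-h/4}\leq Cn^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
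Put $\sigma=\sqrt{np}=(Kn)^{1/4}$ and $Y=L+a$. We choose $K\geq32$ at the end and take $n$ large in terms of $K$. All constants $C,c$ in this proof are absolute. Suppose that
\[
\rho:=\rho_n(S,Y)<10^{-3}/\sigma.
\]

\emph{Step 1: the distant future forces $\Var L_1\leq p(1-p)$.} Otherwise, after truncating the L\'evy measure, $L$ has an independent L\'evy summand with finite variance $s^2>p(1-p)$ at time $1$. Let $Z$ be standard normal, and put
\[
\alpha=P\bigl(\sqrt{p(1-p)}\,|Z|>t\bigr),\qquad\alpha'=P(s|Z|>t).
\]
Since $\alpha/\alpha'\to0$ as $t\to\infty$, we can choose $t$ and $M\in\NN$ with $M\alpha<0.1$ and $(1-\alpha')^M<0.1$. Take $k_0=0$ and rapidly increasing times $n\leq k_1<\dots<k_M$. Consider the constraints $|x-k_ip|\leq t\sqrt{k_i}$ at the times $k_i$. By the central limit theorem, $S$ satisfies all of them with probability at least $0.9$. For $Y$, the probability is at most
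\[
\prod_{i\leq M}Q\bigl(L_{k_i-k_{i-1}},2t\sqrt{k_i}\bigr)\leq0.1,
\]
again by the central limit theorem, because convolution does not increase $Q$. This contradicts the bound on $\rho$.

\emph{Step 2: almost all jumps are integers.} Let $n\leq k\leq2n$. By Chebyshev's inequality, $P(|S_k-kp|\leq5\sigma)\geq0.92$. This range contains at most $11\sigma$ integers. Comparing the probabilities of these points one at a time gives $P(Y_k\in\ZZ)\geq0.9$. In particular, $L$ has no Gaussian part.

Let $\kappa$ be the L\'evy measure of $L$. We claim that $\kappa(\RR\setminus\ZZ)\leq2/n$. If not, $Y_n$ has an independent summand consisting of a Poisson number of non-integer jumps, with mean greater than $2$. Adding one more such jump changes the law of $Y_n$ by at most the largest point probability of this Poisson number, which is less than $\frac12$. So the new variable is an integer with probability at least $0.4$. But it is not an integer when $Y_n$ is one, so this probability is at most $0.1$. This proves the claim.

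By Step 1, $\int x^2\,\dd\kappa\leq p-p^2$. Hence $\kappa$ has mass at most $p+2/n$. After moving the drift of $L$ into $a$, we may assume that $L$ is compound Poisson.

\emph{Step 3: $a_k$ is constant for $n\leq k\leq2n$.} For $n\leq k<2n$, choose an integer $y$ with $P(S_k=y)\geq1/(12\sigma)$. Then
\begin{align*}
P(Y_k=y)&\leq P(S_k=y)+\rho\leq2P(S_k=y),\\
P(Y_k=Y_{k+1}=y)&\geq(1-p)P(S_k=y)-\rho\geq\tfrac12P(S_k=y).
\end{align*}
By independence of the increments, $P(Y_{k+1}=Y_k)\geq\frac14$. If $a_{k+1}\neq a_k$, this event requires a jump of $L$ and has probability at most $p+2/n$. So $a_{k+1}=a_k$.

\emph{Step 4: the means drift apart.} Put $\beta=p-\kappa(\{1\})$, and let $\kappa'$ be the restriction of $\kappa$ to $\RR\setminus\{1\}$. Then $\int x^2\,\dd\kappa'\leq\beta-p^2$, and in particular $n\beta\geq np^2=K$. Integers $x\neq1$ satisfy $x\leq x^2/2$. For the non-integer jumps we use the Cauchy--Schwarz inequality and Step 2. This gives
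\[
\int x\,\dd\kappa'\leq\frac\beta2+\sqrt{\frac{2\beta}n}\leq\frac{3\beta}4,
\]
so that $EL_1\leq p-\beta/4$. By Step 3, for $k=n$ or for $k=2n$, the number $m=EY_k-kp$ satisfies
\begin{equation}\label{e:gap}
|m|\geq n\beta/8\geq K/8.
\end{equation}

Both $S_k$ and $Y_k$ have variance at most $2\sigma^2$. Chebyshev's inequality and the bound on $\rho$ therefore give $|m|\leq10\sigma$. By \eqref{e:gap}, $\beta/p\leq80/\sigma$.

Now $Y_k$ is the sum of a Poisson variable with mean $k(p-\beta)$ and an independent variable with variance at most $k\beta$. Apply the Berry--Esseen theorem to the first summand, and a second order Taylor expansion of the normal distribution function to the second. This shows that the distribution function of $Y_k$ is within $C(1/\sigma+\beta/p)\leq C/\sigma$ of that of $\mathcal N(kp+m,kp)$. Similarly, the distribution function of $S_k$ is within $C(1/\sigma+p)\leq C/\sigma$ of that of $\mathcal N(kp,kp)$. As $|m|\leq10\sigma$, these two normal distribution functions are at distance at least $c|m|/\sigma$. Hence $|m|\leq C$, with $C$ independent of $K$. For large $K$ this contradicts \eqref{e:gap}.
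\end{proof}

\begin{proof}[Proof of Proposition \ref{p:appl}]
The events in (a) are increasing limits, as $n\to\infty$, of the events in the definition of $\rho_n$. So (a) follows from Theorem \ref{t:tube}.

The event $\{\limsup(S_k-x_k)/s_k<x\}$ is the increasing union over $j\in\NN$ of the events that $S_k\leq x_k+(x-1/j)s_k$ for all large $k$. The other cases in (b) are analogous, and hence (b) follows from (a).

For (c), apply \eqref{e:mom}, Markov's inequality and the Borel--Cantelli lemma along the powers of $2$.
\end{proof}

\end{document}
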